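\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{result}{Result}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Rigidity hierarchy for Gaussian zeros:\\ a short proof through Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zeros of the Gaussian entire function $\sum_n\xi_nz^n/(n!)^{\alpha/2}$ outside a bounded set determine the power sums of orders $0,1,\dots,\lfloor 1/\alpha\rfloor$ of its zeros inside that set. This theorem is due to Ghosh and Krishnapur. We give a short elementary proof for all $\alpha>0$, including the critical case in which $1/\alpha$ is an integer. The proof needs no test functions, no variance formula for the zeros and no asymptotics of the covariance kernel. We compare two copies of the function that share their outside zeros. Cauchy's estimate shows that their ratio is rational, and a weak law of large numbers for the Taylor coefficients shows that their power sums agree. The threshold comes from the divergence of $\sum_n n^{-\alpha p}$ for $p\le 1/\alpha$. The method also applies to non-Gaussian coefficients, such as random signs.
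\end{abstract}

\section{Introduction}

\subsection{Background}
Suppose that the points of a random configuration lying in a bounded set are hidden from view. For some point processes, the visible points reveal exactly how many are hidden. Ghosh and Peres \cite{GP} called this phenomenon \emph{rigidity}, and showed that for the zeros of the planar Gaussian analytic function one can also recover the sum of the hidden points. Ghosh and Krishnapur \cite{GK} then found a family of Gaussian entire functions, the $\alpha$-GAFs, for which more and more power sums can be recovered as $\alpha$ decreases.

The purpose of this paper is to give a simpler proof of that hierarchy theorem. Section~\ref{sec:setup} fixes the terminology, and Section~\ref{sec:literature} describes earlier proofs and the ideas we borrow. The results are stated in Section~\ref{sec:results}. The whole proof of the hierarchy theorem is in Section~\ref{sec:proof}, apart from a standard measure-theoretic lemma proved in the Appendix. Section~\ref{sec:general} contains an extension to other coefficients.

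\subsection{Setup and basic notions}\label{sec:setup}
Throughout, $D\subset\C$ is a bounded Borel set. The zeros of an entire function $f\not\equiv0$ are counted with multiplicity and identified with their counting measure. This is an element of the Polish space of locally finite measures on $\C$, and by Hurwitz's theorem it depends measurably on the Taylor coefficients of $f$. For an integer $p\ge0$, the \emph{moment of order $p$} of the zeros in $D$ is
\[
M_p(f)=\sum_{z\in D:\ f(z)=0}z^p .
\]
In particular, $M_0(f)$ is the number of zeros in $D$.

\begin{definition}[Rigidity]
Let $f$ be a random entire function. The moment $M_p(f)$ is rigid if it is almost surely equal to a measurable function of the zeros of $f$ in $D^c$.
\end{definition}

\begin{definition}[$\alpha$-GAF]
Fix $\alpha>0$ and put $a_n=(n!)^{-\alpha/2}$. An $\alpha$-GAF is a random entire function
\[
f(z)=\sum_{n\ge0}\xi_na_nz^n,
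\]
where the $\xi_n$ are independent with density $\pi^{-1}e^{-|z|^2}$ on $\C$.
\end{definition}

The zeros of an $\alpha$-GAF are almost surely simple, because $-\xi_0$ almost surely avoids the countably many critical values of $f-\xi_0$. The convention on multiplicities therefore makes no difference in this case.

\subsection{Existing literature on the rigidity of Gaussian zeros}\label{sec:literature}

\subsubsection{Known results and their proofs}
The starting point is the case $\alpha=1$, in which the zero set is translation invariant.

\begin{result}[\cite{GP}]
For $\alpha=1$, the moments $M_0$ and $M_1$ are rigid.
\end{result}

The method of \cite{GP} is to extend $z^p$ from $D$ to a compactly supported test function whose sum over the zeros has small variance. For $\alpha=1$ the covariance kernel is explicit, and the variance estimate goes back to Sodin and Tsirelson \cite{ST}.

For general $\alpha$, the proof in \cite{GK} follows the same plan. It writes the variance as a double integral, using the Edelman--Kostlan formula and the covariance of the logarithms of two Gaussians. It bounds this integral through two-sided asymptotics for $\sum_n t^n/(n!)^\beta$, and then applies the bound to a logarithmic cutoff.

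Kiro and Nishry \cite{KN} carry out the variance method for kernels that are admissible in the sense of Hayman. Their theorem covers many more Gaussian entire functions. As they point out, it does not give the top moment of the $\alpha$-GAF when $1/\alpha$ is an integer. The spectral criteria of Lachi\`eze-Rey \cite{LR} concern stationary processes, and so apply here only to $\alpha=1$. In the other direction, Gangopadhyay, Ghosh and Tan \cite{GGT} proved that the list of rigid moments found in \cite{GK} is complete.

\subsubsection{Related ideas}
Each of our tools has a precedent.

The use of two conditionally independent copies to prove measurability is familiar from Yamada and Watanabe \cite{YW}. The fact that a normalized Gaussian analytic function has the same law at every point underlies the Edelman--Kostlan formula and the estimates of Sodin \cite{So}. Moving finitely many zeros by a rational multiplier is classical, and is used to study Palm measures in \cite{BQ}. Separating two Gaussian laws by a weighted quadratic statistic is the usual route to singularity in the Feldman--H\'ajek dichotomy \cite{Fe,Ha}.

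Closest to our argument are two earlier uses of Taylor coefficients. Ghosh and Peres \cite{GP} apply the law of large numbers to the coefficients when they reconstruct the function from its \emph{whole} zero set. Also, the tolerance proofs in \cite{GP,GGT}, which show that nothing further is rigid, estimate quadratic forms in the coefficients of a polynomial truncation whose inside zeros have been divided out. Here such a quadratic form is used to prove rigidity itself.

\section{Our results}\label{sec:results}

\subsection{The rigidity hierarchy for $\alpha$-GAFs}
We give a new proof of the following statement, which is Theorem~2.1 of \cite{GK}. The separate results of that paper on determinantal processes and perturbed lattices are not considered here.

\begin{theorem}[Ghosh--Krishnapur]\label{thm:main}
Let $\alpha>0$, let $f$ be an $\alpha$-GAF and let $D\subset\C$ be a bounded Borel set. Then $M_p(f)$ is rigid for every integer $p$ with $0\le p\le1/\alpha$. Equivalently, if $k\ge1$ and $\frac1k<\alpha\le\frac1{k-1}$ (with $\frac10=\infty$), then $M_0(f),\dots,M_{k-1}(f)$ are rigid.
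\end{theorem}

The idea is as follows. Moving the zeros in $D$ so that $M_p$ is the first moment to change multiplies $f$ by a rational function $1+bz^{-p}+\cdots$ with $b\neq0$. This adds roughly $b\,n^{-\alpha p/2}\xi_{n+p}$ to $\xi_n$, so coefficients at distance $p$ become slightly correlated. Such correlations can be detected from one sample as soon as $\sum_n n^{-\alpha p}=\infty$. The critical case $\alpha p=1$ is the harmonic series and needs no separate treatment.

\subsection{Non-Gaussian coefficients}
The proof uses little about the Gaussian law, and replacing one lemma gives the following extension. It includes random signs, uniform phases and real Gaussians. We are not aware of an earlier proof.

\begin{theorem}\label{thm:general}
The conclusion of Theorem~\ref{thm:main} holds for $f(z)=\sum_n\xi_na_nz^n$ whenever the $\xi_n$ are i.i.d.\ complex random variables with $\E\xi_0=0$, $\E|\xi_0|^2=1$ and $\E e^{\delta|\xi_0|}<\infty$ for some $\delta>0$.
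\end{theorem}

\section{Rigidity of $\alpha$-GAFs: Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We recast the theorem as a statement about two copies of the function.

\begin{proposition}\label{prop:copies}
Let $f=\sum_n\xi_na_nz^n$ and $g=\sum_n\eta_na_nz^n$ be $\alpha$-GAFs on a common probability space, and suppose that they almost surely have the same zeros in $D^c$. Then $M_p(f)=M_p(g)$ almost surely, for every integer $p$ with $0\le p\le1/\alpha$.
\end{proposition}

Theorem~\ref{thm:main} follows by taking $f$ and $g$ conditionally independent given the zeros in $D^c$; see Lemma~\ref{lem:criterion} in the Appendix. To prove the proposition, fix $R>0$ with $D\subset\{|z|\le R\}$. We first identify the ratio $g/f$, which also settles the case $p=0$.

\begin{lemma}\label{lem:ratio}
In the setting of Proposition~\ref{prop:copies}, almost surely $f$ and $g$ have equally many zeros in $D$, say $z_1,\dots,z_m$ and $z_1',\dots,z_m'$, and
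\begin{equation}\label{eq:ratio}
\frac{g(z)}{f(z)}=c\prod_{i=1}^m\frac{z-z_i'}{z-z_i}
\end{equation}
for a random constant $c\ne0$.
\end{lemma}

\begin{proof}
Put $h=g/f$ and $\sigma(r)^2=\sum_na_n^2r^{2n}$. For each $z$, both $f(z)/\sigma(|z|)$ and $g(z)/\sigma(|z|)$ have the law of $\xi_0$. Whatever their joint law, H\"older's inequality gives
\[
\E|h(z)|\le\bigl(\E|\xi_0|^{3}\bigr)^{1/3}\bigl(\E|\xi_0|^{-3/2}\bigr)^{2/3}=:C .
\]
Here $C<\infty$, since $|z|^{-3/2}$ is locally integrable in the plane.

In $|z|>R$ the zeros of $f$ and $g$ cancel, so $h$ is holomorphic there and has a Laurent series $\sum_{j\in\mathbb Z}h_jz^j$. By Cauchy's formula and Fubini's theorem, $\E|h_j|\le Cr^{-j}$ for every $r>R$. Letting $r\to\infty$ gives $h_j=0$ almost surely for all $j\ge1$. Thus $h$ has a finite limit $c$ at infinity. By symmetry so does $1/h$, and hence $c\neq0$.

Therefore $h$ is meromorphic on the Riemann sphere, that is, rational. It has neither a zero nor a pole at infinity, so it has as many zeros as poles in $\C$. This gives $M_0(f)=M_0(g)$ and \eqref{eq:ratio}.
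\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:copies}]
We use induction on $p$. Let $1\le p\le1/\alpha$, and assume that the moments of order less than $p$ agree almost surely. We must show that
\[
b:=\frac{M_p(f)-M_p(g)}{p}
\]
vanishes almost surely. Expanding $\log(1-z_i'/z)-\log(1-z_i/z)$ in \eqref{eq:ratio}, we get for $|z|>R$
\begin{equation}\label{eq:laurent}
\frac{g(z)}{c\,f(z)}=\exp\Bigl(\sum_{j\ge p}\frac{M_j(f)-M_j(g)}{j\,z^j}\Bigr)=1+\frac{b}{z^p}+\sum_{j\ge1}\frac{b_j}{z^{p+j}},
\end{equation}
with some random coefficients $b_j$. Define the weights
\[
w_n=\frac{a_{n+p}}{a_n}=\bigl((n+1)\cdots(n+p)\bigr)^{-\alpha/2},\qquad W_N=\sum_{n=1}^Nw_n^2 .
\]
The $w_n$ decrease, and $w_n\le n^{-\alpha/2}$. Since $w_n^2\ge(n+p)^{-\alpha p}$ and $\alpha p\le1$, we have $W_N\to\infty$.

\noindent$\bullet$ \underline{Comparing coefficients.}
In this step we argue pathwise as $n\to\infty$, and the implied constants may be random. Multiply \eqref{eq:laurent} by $f(z)$, equate the coefficients of $z^n$ in these absolutely convergent series, and divide by $a_n$:
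\begin{equation}\label{eq:exact}
\frac{\eta_n}{c}=\xi_n+b\,w_n\xi_{n+p}+w_n\sum_{j\ge1}b_j\,\frac{a_{n+p+j}}{a_{n+p}}\,\xi_{n+p+j}.
\end{equation}
Since $\P(|\xi_n|>t)=e^{-t^2}$, the Borel--Cantelli lemma shows that almost surely $|\xi_n|\le\log n$ for all large $n$. So, for large $n$ and all $j\ge1$,
\[
|\xi_{n+p+j}|\le\log(n+p+j)\le(p+j)\log n,\qquad \frac{a_{n+p+j}}{a_{n+p}}\le n^{-\alpha j/2}.
\]
The power series $\sum_{j\ge1}(p+j)|b_j|t^j$ converges for $|t|<1/R$, so it is $O(t)$ as $t\to0$. Taking $t=n^{-\alpha/2}$, we obtain from \eqref{eq:exact}
\begin{equation}\label{eq:coefficient}
\frac{\eta_n}{c}=\xi_n+b\,w_n\xi_{n+p}+O\bigl(w_nn^{-\alpha/2}\log n\bigr).
\end{equation}
Multiply \eqref{eq:coefficient} by the complex conjugate of the same relation at the index $n+p$. This gives
\[
\frac{\eta_n\ol{\eta_{n+p}}}{|c|^2}=\xi_n\ol{\xi_{n+p}}+b\,w_n|\xi_{n+p}|^2+\bar b\,w_{n+p}\,\xi_n\ol{\xi_{n+2p}}+O\bigl(w_nn^{-\alpha/2}\log^2n\bigr),
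\]
where we used $w_{n+p}\le w_n\le n^{-\alpha/2}$ to bound the remaining products. Rearranging, we have almost surely
\begin{equation}\label{eq:key}
\begin{split}
b\,w_n={}&|c|^{-2}\bigl[\eta_n\ol{\eta_{n+p}}\bigr]-\bigl[\xi_n\ol{\xi_{n+p}}\bigr]\\
&-\bar b\,\bigl[w_{n+p}\,\xi_n\ol{\xi_{n+2p}}\bigr]-b\,\bigl[w_n(|\xi_{n+p}|^2-1)\bigr]+o(w_n).
\end{split}
\end{equation}

\noindent$\bullet$ \underline{Averaging.}
Each of the four sequences in square brackets is bounded in $L^2(\P)$ and has pairwise orthogonal terms. For the first three, take the inner product of the terms with indices $n<n'$. The factor $\eta_n$ or $\xi_n$ is centered and independent of the other three factors, so the inner product is zero. The terms of the fourth sequence are independent and centered. No bracket mixes $\xi$ with $\eta$, so their joint law plays no role.

For a sequence $x=(x_n)$, put
\[
A_N(x)=\frac1{W_N}\sum_{n=1}^Nw_nx_n .
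\]
If $x$ is one of the four bracketed sequences, orthogonality gives
\[
\E|A_N(x)|^2=\frac1{W_N^2}\sum_{n=1}^Nw_n^2\,\E|x_n|^2\le\frac{\sup_n\E|x_n|^2}{W_N}\longrightarrow0 .
\]
Now apply $A_N$ to \eqref{eq:key}. The left side becomes $b$. The term $o(w_n)$ contributes $o(1)$ almost surely, because $W_N\to\infty$. The four other terms tend to $0$ in probability, because $|c|^{-2}$ and $b$ are finite random variables that do not depend on $n$ or $N$. Hence $b=0$ almost surely. This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Non-Gaussian coefficients: Proof of Theorem~\ref{thm:general}}\label{sec:general}
The exponential moment and the Borel--Cantelli lemma give $|\xi_n|=O(\log n)$ almost surely. Apart from this bound and Lemma~\ref{lem:ratio}, the proof above used only that the coefficients are i.i.d.\ and centered, with variance one and finite fourth moment. It therefore suffices to prove Lemma~\ref{lem:ratio} for two copies $f,g$ of the present series with the same zeros in $D^c$.

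Negative moments of $f(z)$ may now be infinite. We use instead the Berry--Esseen theorem \cite[Section XVI.5]{Fel}: if $Y_n$ are independent centered real random variables with $s^2=\sum_n\E Y_n^2\in(0,\infty)$, then the distribution function of $s^{-1}\sum_nY_n$ differs from the standard normal one by at most $6s^{-3}\sum_n\E|Y_n|^3$. The statement for infinite sums follows from that for finite sums by passing to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Almost surely $f$ and $g$ are not identically zero, and by the bound on their coefficients they have order at most $2/\alpha$. Hadamard's factorization theorem gives $g/f=e^QP_g/P_f$. Here $Q(z)=\sum_jq_jz^j$ is a polynomial, and $P_f,P_g$ are the monic polynomials formed from the zeros in $D$. Put $d=\deg P_g-\deg P_f$. We must show that $d=0$ and that $Q$ is constant. For fixed $\theta$, as $r\to\infty$,
\begin{equation}\label{eq:ray}
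\log\bigl|(g/f)(re^{i\theta})\bigr|=\re Q(re^{i\theta})+d\log r+o(1).
\end{equation}

Put $t_n=a_nr^n/\sigma(r)$, so that $\sum_nt_n^2=1$. Since $t_n/t_{n-1}=rn^{-\alpha/2}$, the largest $t_n$ has index $\nu=\lfloor r^{2/\alpha}\rfloor$, and $t_{\nu+j}/t_\nu\to1$ for each fixed $j$ as $r\to\infty$. It follows that $t_\nu\to0$.

The variable $X_r=f(re^{i\theta})/\sigma(r)=\sum_nt_ne^{in\theta}\xi_n$ satisfies $\E|X_r|^2=1$, so its real or its imaginary part has variance at least $1/2$. Apply the Berry--Esseen theorem to that part, noting that $\sum_nt_n^3\le t_\nu$. Together with Chebyshev's inequality, this gives for every $\varepsilon>0$
\[
\P(|X_r|\le\varepsilon)\le C'(\varepsilon+t_\nu),\qquad \P(|X_r|\ge1/\varepsilon)\le\varepsilon^2,
\]
where $C'$ depends only on $\E|\xi_0|^3$. Thus $\log|X_r|$ is bounded in probability as $r\to\infty$. The same holds with $g$ in place of $f$. Hence the left side of \eqref{eq:ray} is bounded in probability, and the event that it tends to $+\infty$ or $-\infty$ is null.

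The right side of \eqref{eq:ray} does tend to $+\infty$ or $-\infty$, unless $d=0$ and $\re(q_je^{ij\theta})=0$ for all $j\ge1$. Take $\theta=0$ and $\theta=1$. Since $\sin j\neq0$, we conclude that almost surely $d=0$ and $q_j=0$ for all $j\ge1$.
\end{proof}

\section{Appendix: A two-copy criterion for rigidity}
We include the proof of the standard fact that leads from Proposition~\ref{prop:copies} to rigidity. It is applied with $\xi$ the sequence of coefficients, $Y(\xi)$ the configuration of zeros in $D^c$, and $M(\xi)$ the moment $M_p$. On the null set of sequences that do not define a nonzero entire function, set $Y=0$ and $M=0$.

\begin{lemma}\label{lem:criterion}
Let $\xi$ be a random element of a Polish space $E$. Let $Y$ be a Borel map from $E$ to a Polish space, and let $M:E\to\C$ be Borel. Suppose that $M(\xi')=M(\xi'')$ almost surely whenever $\xi'$ and $\xi''$ are copies of $\xi$ on a common probability space with $Y(\xi')=Y(\xi'')$ almost surely. Then $M(\xi)=S(Y(\xi))$ almost surely for some Borel function $S$.
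\end{lemma}

\begin{proof}
Let $\kappa_y$ be a regular conditional law of $\xi$ given $Y(\xi)=y$. Sample $y$ from the law of $Y(\xi)$, and then sample $\xi'$ and $\xi''$ independently from $\kappa_y$. Both $(y,\xi')$ and $(y,\xi'')$ have the law of $(Y(\xi),\xi)$. So $\xi'$ and $\xi''$ are copies of $\xi$ with $Y(\xi')=y=Y(\xi'')$ almost surely, and therefore $M(\xi')=M(\xi'')$ almost surely.

Two independent random variables that are almost surely equal are almost surely constant. Hence, for almost every $y$, the function $M$ is $\kappa_y$-almost surely constant. Take $S(y)=\int M\,d\kappa_y$ where this integral exists, and $S(y)=0$ elsewhere.
\end{proof}

\end{document}
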